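# Does automatic relevance determination find the relevant variables?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automatic relevance determination (ARD) gives every covariate of a squared exponential Gaussian process its own lengthscale, fits the lengthscales by maximum marginal likelihood, and discards the covariates with long ones. We study the frequentist validity of this rule in random design regression of fixed dimension. First we exhibit three failures: irrelevant variables need not be switched off exactly, relevant variables can receive diverging lengthscales, and a dependent design can reverse the ranking. Then we prove that ARD, with a universal threshold, selects the correct variables in two broad situations. One is every nonzero Hölder regression function, when the irrelevant covariates are independent of the relevant ones. The other is every design density bounded above and below, when the regression function is self-similar. We also show that the empirical Bayes posterior adapts to anisotropic smoothness and to the number of relevant variables.

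## 1. Introduction

Gaussian process regression is a standard tool in machine learning, computer experiments and Bayesian optimization. In these fields one often wants to know which inputs affect the response. The default method is automatic relevance determination [10, 11, 15]. One takes the covariance kernel

$$k_\theta(x,y)=b\exp\Big\{-\sum_{j=1}^d a_j^2(x_j-y_j)^2\Big\},\qquad \theta=(b,a),\tag{1.1}$$

computes the maximum marginal likelihood estimator (MMLE), and regards $x_j$ as irrelevant if $\hat a_j$ is small. No inclusion indicators and no sparsity penalty are involved.

We take the frequentist view that the data come from a fixed regression function $f_0$, and ask whether this rule finds the variables on which $f_0$ depends. The usual justification is an informal appeal to Occam's razor, while experiments show that the rule can mislead [12]. The selection guarantees reviewed in the recent survey [3] concern hierarchical priors. To our knowledge, consistency of ARD itself has remained open.

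Estimation with rescaled squared exponential priors is better understood. Adaptive rates were obtained in [21], and were extended to anisotropic or sparse functions in [2, 5] by means of specially designed hyper-priors. General theory for the MMLE is given in [9, 16]. Jiang and Tokdar [7] proved selection consistency, in growing dimension, for a prior with explicit inclusion indicators. They require independent Gaussian covariates and a lower bound on the roughness of $f_0$. For noiseless computer experiments, [1] gives asymptotic support to the link between long lengthscales and inactive inputs. Feature weights learned by kernel ridge regression, whose objective has no determinant term, are studied in [8, 17]. The recent papers [13, 14] treat the estimation of a single lengthscale.

Our starting point is an observation of Hadji and Szabó [6]. In a sequence model with exponentially decaying prior variances, they derive deterministic bounds for the MMLE and find that it oversmooths: the marginal likelihood charges about $\log n$ for each coefficient that it resolves. For credible sets this is harmful. For variable selection it is the penalty one wants, since it is that of Schwarz's criterion [18].

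We establish this charge, up to constants, for the kernel (1.1) on a bounded domain, down to $a_j=0$. Fitting noise gains only a constant per coefficient, so an irrelevant variable cannot pay for itself. A separate argument shows that a relevant variable cannot be flattened. Together these give a polynomial gap between the two groups of lengthscales.

Section 2.1 describes the model. Section 2.2 contains the negative results, followed by the positive ones, and Section 3 discusses their scope. The proofs are in the Appendix.

## 2. Main results

### 2.1. Model description

Let $Q=[0,1]^d$, with $d$ fixed. We observe

$$Y_i=f_0(X_i)+Z_i,\qquad X_i\stackrel{iid}{\sim}P,\quad Z_i\stackrel{iid}{\sim}N(0,\sigma_0^2),\qquad i=1,\dots,n,$$

with errors independent of the covariates. The law $P$ has a density $p$ on $Q$ with $1/M\le p\le M$.

Fix a nonempty $S\subset\{1,\dots,d\}$ and numbers $\beta_j>0$, $j\in S$. Let $\underline\beta_j$ be the largest integer strictly below $\beta_j$. The anisotropic Hölder class $\mathcal C_S^\beta(M)$ consists of the functions $f(x)=F(x_S)$ on $Q$ with $\|f\|_2\ge1/M$, where $F$ is continuous, bounded by $M$, supported in $[-1,2]^S$, and

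$$|\partial_j^{\underline\beta_j}F(x+te_j)-\partial_j^{\underline\beta_j}F(x)|\le M|t|^{\beta_j-\underline\beta_j},\qquad j\in S.$$

We assume $f_0\in\mathcal C_S^\beta(M)$ and put

$$1/\bar\beta=\sum_{j\in S}1/\beta_j,\qquad \varepsilon_n=(\log n/n)^{\bar\beta/(2\bar\beta+1)}.$$

The importance of the $j$th variable is measured by $\rho_j(f)=\|f-\int_0^1f\,dx_j\|_2$. The set of relevant variables is $S_0=\{j:\rho_j(f_0)>0\}$.

The statistician uses the noise variance $\sigma^2$ and the prior $f\sim GP(0,\sigma^2k_\theta)$. With $K_\theta=(k_\theta(X_i,X_l))_{i,l}$, the marginal log-likelihood $\ell_n$ is given by

$$-2\ell_n(\sigma,\theta)=n\log(2\pi\sigma^2)+\sigma^{-2}q(\theta)+D(\theta),$$

$$q(\theta)=Y^\top(I_n+K_\theta)^{-1}Y,\qquad D(\theta)=\log\det(I_n+K_\theta).$$

The MMLE $(\hat\sigma,\hat b,\hat a)$ is any global maximizer over

$$\sigma\in[\sigma_-,\sigma_+],\qquad \theta\in\Theta_n=\mathcal B_n\times[0,n^\kappa]^d.$$

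Here $0<\sigma_-\le\sigma_0\le\sigma_+<\infty$, $\kappa\ge1$, and $\mathcal B_n\subset[0,n^\kappa]$ is compact and contains $1$. This covers a fixed amplitude, $\mathcal B_n=\{1\}$, and a fitted one, $\mathcal B_n=[0,n^\kappa]$. We write $\Pi(\cdot\mid X,Y)$ for the posterior at the MMLE and $\hat f$ for its mean.

An assertion holds *with high probability* (w.h.p.) if the probability that it holds for all global maximizers tends to one, uniformly over the admissible $f_0$ and $p$. Positive constants $c,C$ may change from line to line. They depend only on $d,\beta,M,\kappa,\sigma_\pm$ and on fixed quantities named in the statement.

### 2.2. Variable selection

We begin with estimation, on which the selection results rest.

**Theorem 2.1.** *W.h.p., $\int\|f-f_0\|_2^2\,\Pi(df\mid X,Y)\le C\varepsilon_n^2$ and $|\hat\sigma^2-\sigma_0^2|\le\varepsilon_n$.*

*Proof.* See Section A.3.

The minimax rate is $n^{-\bar\beta/(2\bar\beta+1)}$. Thus plain ARD adapts to $S$ and $\beta$ without the hyper-prior of [2], and with a smaller power of the logarithm. For isotropic smoothness, $\varepsilon_n$ is the rate obtained for heat kernel priors in [4].

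#### 2.2.1. Selection by lengthscales: negative results

One might hope that $\hat a_j=0$ for irrelevant variables. Unless the amplitude runs into its upper bound, this does not happen with probability tending to one. The phenomenon is related to the boundary behaviour of variance components [19].

**Theorem 2.2.** *Let $\mathcal B_n=[0,n^\kappa]$ and $\sigma_-<\sigma_0<\sigma_+$. Suppose that $j\notin S_0$ and that the $j$th covariate is independent of the others. Then*

$$\limsup_n\mathbb P(\hat a_j=0,\ \hat b<n^\kappa)\le1-c.$$

*If $f_0$ is constant, then $\hat b<n^\kappa$ w.h.p.*

*Proof.* See Section E.1.

A threshold is therefore needed. If the amplitude is fitted, a fixed threshold on $\hat a_j$ will not do. The next result confirms the empirical finding that lengthscales undervalue linear effects [12].

**Proposition 2.3.** *If $\mathcal B_n=[0,n^\kappa]$ and $f_0(x)=x_1$, then $\hat a_1\le n^{-c}$ w.h.p.*

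*Proof.* See Section E.2.

Finally, without further assumptions even the ranking can be wrong.

**Theorem 2.4.** *For $d=2$ there are a continuous density $p$ with values in $[1/2,3/2]$, a $1/2$-Hölder function $f_0$ with $S_0=\{1\}$, and a sequence $n_k\to\infty$ along which*

$$\mathbb P(\hat a_2>n^{1/7}>\hat a_1)\to1.$$

*Proof.* See Section E.3.

#### 2.2.2. Selection by lengthscales: positive results

Proposition 2.3 suggests combining the lengthscale with the amplitude. Define the relevance index

$$\hat R_j=\hat b^{1/2}\,\hat a_j.$$

It is proportional to the fitted prior standard deviation of $\partial_jf$, and it ranks the variables in the same order as $\hat a_j$. For every admissible design, it can understate the importance of a variable only by a logarithmic factor.

**Theorem 2.5.** *W.h.p., $\rho_j(f_0)\le C\varepsilon_n+(\log n)^C\hat R_j$ for all $j$.*

*Proof.* See Section B.

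Next we show that independent irrelevant variables are suppressed at a polynomial rate. Dependence within each of the two blocks is allowed, and no lower bound on the roughness of $f_0$ is imposed.

**Theorem 2.6.** *Let $T\subset S_0^c$, and suppose that the covariates indexed by $T$ are jointly independent of the remaining ones. Then for every $\delta>0$, w.h.p.,*

$$\hat a_j\le n^{-c}\quad\text{and}\quad\hat R_j\le n^\delta\varepsilon_n\qquad\text{for all }j\in T.$$

*Proof.* See Section C.

For dependent designs, Theorem 2.4 shows that some restriction is necessary. We use a self-similarity condition in the spirit of [6, 7]. Write $\mathcal F$ for the Fourier transform and fix $\chi\in C_c^\infty((0,1)^d)$. Call $f_0\in\mathcal C_S^\beta(M)$ *self-similar* if

$$\int_{|\xi_j|\ge W}|\mathcal F(\chi f_0)(\xi)|^2\,d\xi\ge M^{-1}W^{-2\beta_j}\qquad\text{for all }j\in S,\ W\ge M.\tag{2.1}$$

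**Theorem 2.7.** *If $f_0$ is self-similar, then for every admissible design, w.h.p.,*

$$c\,\varepsilon_n^{-1/\beta_j}\le\hat a_j\sqrt{\log n}\le C\varepsilon_n^{-1/\beta_j}\quad(j\in S),\qquad \hat a_j\le n^{-c}\quad(j\notin S).$$

*Proof.* See Section D.

Since $t_n=\exp(-\sqrt{\log n})$ lies between all negative powers of $n$ and all negative powers of $\log n$, the three theorems give the following answer to our question.

**Corollary 2.8.** *Fix $f_0$ and $p$.*

1. *If the irrelevant covariates are jointly independent of the relevant ones, then $\{j:\hat R_j>t_n\}=S_0$ w.h.p.*
2. *If $f_0$ is self-similar, then $\{j:\hat a_j>t_n\}=S_0$ w.h.p.*

*In both cases, if $S_0$ and its complement are nonempty, then w.h.p.*

$$\max_{j\notin S_0}\hat a_j\le n^{-c}\min_{j\in S_0}\hat a_j.$$

For $\mathcal B_n=\{1\}$ the two rules coincide. In the first case the ranking remains correct for weak effects that vary with $n$, provided that $\min_{j\in S_0}\rho_j(f_0)\ge n^\delta\varepsilon_n$ for some $\delta>0$.

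## 3. Discussion

The logarithmic factor that makes the credible sets of [6] overconfident is also what makes ARD work. Our results suggest reading ARD as a ranking, and cutting the ranking at a slowly vanishing threshold. With a fitted amplitude, a small $\hat a_j$ alone is not evidence of irrelevance.

Three limitations should be noted. The dimension is fixed, so the results do not cover the high-dimensional regime that [7] treats for a different procedure. They concern global maximizers, which a numerical optimizer may miss. Finally, the density in Theorem 2.4 is continuous but rough. We do not know whether ARD is consistent for all Hölder functions under smooth dependent designs.

## Appendix A. Some properties of the MMLE

### A.1. Notation

Put $L=\log n$ and $\eta=\bar\beta/(2\bar\beta+1)$. Throughout, $n$ is sufficiently large. The norms $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_P$ are those of $L_\infty(Q)$, $L_2(Q)$ and $L_2(P)$. The symbols $|h|$ and $\langle h,g\rangle$ denote the Euclidean norm and inner product of the vectors of values at $X_1,\dots,X_n$.

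Let $\mathbb H_\theta$ be the reproducing kernel Hilbert space of $k_\theta$ on $\mathbb R^d$, with norm $\|\cdot\|_\theta$. By [21, Lemma 4.1], its elements have the form

$$h(x)=\int e^{i\xi\cdot x}w(\xi)\,\nu_a(d\xi),\qquad\int|w|^2d\nu_a=b\|h\|_\theta^2,\qquad\nu_a=\bigotimes_jN(0,2a_j^2).\tag{A.1}$$

Equivalently, after dropping the coordinates with $a_j=0$,

$$\|h\|_\theta^2=\text{const}\cdot b^{-1}\prod_ja_j\int|\mathcal Fh(\xi)|^2\exp\Big\{\sum_j\frac{\xi_j^2}{4a_j^2}\Big\}d\xi.\tag{A.2}$$

Recall that $q(\theta)=\min_h\{|Y-h|^2+\|h\|_\theta^2\}$, and that the minimizer is the posterior mean. Hence

$$(\hat\theta,\hat f)\ \text{ minimizes }\ |Y-h|^2+\|h\|_\theta^2+\hat\sigma^2D(\theta)\quad\text{over }\theta\in\Theta_n,\ h\in\mathbb H_\theta.\tag{A.3}$$

Define

$$m(t)=1+\frac{L}{\operatorname{arsinh}(\sqrt L/t)},\quad m(0)=1,\qquad N(a)=\prod_jm(a_j),\qquad v(a)=\prod_j(1+a_j).$$

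The number $N(a)$ will play the role of the model dimension. We have $m(t)\asymp t\sqrt L$ for $t\ge\sqrt L$, and $m(t)\asymp1+L/\log(e\sqrt L/t)$ for $t\le\sqrt L$. Moreover,

$$m(t)\ge1+t\sqrt L,\qquad v(a)\le N(a)\le CL^dv(a),\qquad m(t)\le C\ \Rightarrow\ t\le n^{-c}.\tag{A.4}$$

Let

$$\Theta_n^*=\{\theta\in\Theta_n:v(a)\le n^{1-\eta}\min(b,1)\}.$$

We use the three lemmas of Section F, whose proofs do not depend on the results below. In particular, Lemma F.1 assigns to $h\in\mathbb H_\theta$ a piecewise polynomial $h^\circ\in E_a$, where $\dim E_a\le CN(a)$ and $\|h-h^\circ\|_\infty\le n^{-3}\|h\|_\theta$. We work on the event of Lemma F.2.

### A.2. Deterministic bounds

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the integral operator with kernel $k_\theta$ on $L_2(Q)$, and let $\mu_1\ge\mu_2\ge\dots$ be those of $K_\theta$. Up to zeros, they are the eigenvalues of the quadratic forms $\|h\|_2^2$ and $|h|^2$ on $\mathbb H_\theta$. Put

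$$\Lambda(\theta)=\sum_k\log_+(n\lambda_k).$$

**Lemma A.1.** *Let $b\in[0,n^\kappa]$ and $a\in[0,n^\kappa]^d$.*

1. *At most $CN(a)$ terms of $\Lambda(\theta)$ are nonzero, and $D(\theta)+\Lambda(\theta)\le CLN(a)$.*
2. *For fixed $\delta\in(0,1)$, if $v(a)\le n^{1-\delta}\min(b,1)$, then $\Lambda(\theta)\ge c_\delta LN(a)$.*
3. *If $v(a)\le n^{1-\eta}$, then $|D(\theta)-\Lambda(\theta)|\le CN(a)$, and*

$$|h|^2+\|h\|_\theta^2\asymp n\|h\|_2^2+\|h\|_\theta^2,\qquad h\in\mathbb H_\theta.\tag{A.5}$$

*In particular, $D(\theta)\asymp LN(a)$ on $\Theta_n^*$.*

*Proof.* (1) The subspace $\{h:h^\circ=0\}$ has codimension at most $\dim E_a$, and on it $\|h\|_\infty\le n^{-3}\|h\|_\theta$. By the min-max principle, $n\lambda_k\le n^{-5}$ and $\mu_k\le n^{-5}$ for $k>\dim E_a$. For the other indices, both are at most $nb$.

(2) First let $d=1$, $b=1$ and $a=t\in(0,n]$. On $L_2(N(1/2,s^2))$ the kernel has the eigenvalues $(1-e^{-\omega})e^{-\omega k}$, $k\ge0$, where $\sinh^2(\omega/2)=1/(8t^2s^2)$; see [15, Section 4.3.1]. Take $s^2=1/(24L)$, so that $\omega=2\operatorname{arsinh}(\sqrt{3L}/t)$.

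This Gaussian measure has density at most $2\sqrt L$, and mass at most $2n^{-3}$ outside $[0,1]$. Since $\sup_{\mathbb R}|h|\le\|h\|_\theta$, the min-max principle gives

$$2\sqrt L\,\lambda_{k+1}\ge(1-e^{-\omega})e^{-\omega k}-2n^{-3}.$$

As $1-e^{-\omega}\ge c/(1+t)$, it follows that

$$\lambda_{k+1}\ge n^{-\delta/(2d)}/(1+t)\qquad\text{for }0\le k\le\delta L/(3d\omega).$$

There are at least $c_\delta m(t)$ such indices. For $t=0$ the same conclusion holds with the single eigenvalue $1$.

In $d$ dimensions the eigenvalues are $b$ times products of univariate ones. So at least $c_\delta N(a)$ of them satisfy $n\lambda_k\ge n^{1-\delta/2}b/v(a)\ge n^{\delta/2}$.

(3) Lemma F.2(2) gives $|h^\circ|^2\asymp n\|h^\circ\|_2^2$, which implies (A.5). By min-max, $1+\mu_k\asymp1+n\lambda_k$. Sum the logarithms over $k\le\dim E_a$, and use the bounds in (1) for the remaining indices. ∎

Define

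$$G_\sigma(\theta,h)=|f_0-h|^2+\|h\|_\theta^2+\sigma^2D(\theta).$$

Let $\theta\in\Theta_n^*$, $\|h\|_\theta\le n$ and $\sigma\in[\sigma_-,\sigma_+]$. Then $\|h-h^\circ\|_\infty\le n^{-2}$. Lemma F.2(1), applied to $f_0-h^\circ$, and Lemma A.1 give

$$2|\langle Z,f_0-h\rangle|\le L^{-1/2}|f_0-h|^2+C\sqrt L\,(N(a)+\log L)\le CL^{-1/3}G_\sigma(\theta,h).\tag{A.6}$$

Similarly, Lemma F.2(3) gives

$$\big||f_0-h|^2-n\|f_0-h\|_P^2\big|\le2L^{-1}n\|f_0-h\|_P^2+L^C.\tag{A.7}$$

The pair $(\theta_*,h_*)$ of Lemma F.3 satisfies $\theta_*\in\Theta_n^*$ and $G_\sigma(\theta_*,h_*)\le Cn\varepsilon_n^2$.

**Lemma A.2.** *W.h.p., $\hat\theta\in\Theta_n^*$.*

*Proof.* Let $\ell_0$ be the true conditional log-density of $Y$ given $X$. By (A.6),

$$\ell_n(\sigma_0,\theta_*)-\ell_0\ge-Cn\varepsilon_n^2\ge-CLn^{1-2\eta}.$$

It therefore suffices to show that $\ell_n-\ell_0\le-cn^{1-\eta}$ uniformly outside $\Theta_n^*$.

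With probability tending to one, simultaneously for all $\theta\in\Theta_n$,

$$\mu_1\le\max_i\sum_lk_\theta(X_i,X_l)\le Cb\,(n/v(a)+L).\tag{A.8}$$

Indeed, given $X_i$, the other terms divided by $b$ are independent, lie in $[0,1]$, and have mean at most $C/v(a)$. Apply Bernstein's inequality for $a_j\in\{0,1,2,4,\dots\}$, take a union bound, and use monotonicity in each $a_j$. Also, $|f_0|^2\ge cn$ by Lemma F.2(3).

Put $\tau_i=\sigma^2(1+\mu_i)/\sigma_0^2$. The formula for the Hellinger affinity of two Gaussian laws gives $\mathbb E(e^{(\ell_n-\ell_0)/2}\mid X)=e^{-H}$, where

$$H=\frac14f_0^\top\{\sigma_0^2I_n+\sigma^2(I_n+K_\theta)\}^{-1}f_0+\frac12\sum_{i=1}^n\log\frac{1+\tau_i}{2\sqrt{\tau_i}}.$$

All terms are nonnegative. Let $\theta\notin\Theta_n^*$ and $b_1=8\sigma_0^2/\sigma_-^2$.

- If $b\le b_1$, then (A.8) gives $\mu_1\le Cn^\eta$, so the first term of $H$ is at least $cn^{1-\eta}$.
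- If $b>b_1$, then $\mu_1\le Cbn^\eta$. Since $\sum_i\mu_i=nb$, at least $cn^{1-\eta}$ eigenvalues are at least $b/2$, and for these $\tau_i\ge4$.

Thus $H\ge cn^{1-\eta}$ in both cases. By Markov's inequality, $\ell_n-\ell_0\le-H$ except with conditional probability $e^{-H/2}$. On $\{|Y|^2\le Cn\}$ the function $\ell_n$ is Lipschitz in $(\sigma,\theta)$ with constant $n^C$. A union bound over a net of polynomial cardinality completes the proof. ∎

**Proposition A.3.** *W.h.p., for all $\theta\in\Theta_n^*$ and $h\in\mathbb H_\theta$ with $\|h\|_\theta\le n$,*

$$G_{\hat\sigma}(\hat\theta,\hat f)\le(1+CL^{-1/3})\,G_{\hat\sigma}(\theta,h).\tag{A.9}$$

*Consequently,*

$$|f_0-\hat f|^2+n\|f_0-\hat f\|_2^2+\|\hat f\|_{\hat\theta}^2+LN(\hat a)\le Cn\varepsilon_n^2.\tag{A.10}$$

*Proof.* The objective in (A.3) equals $|Z|^2+2\langle Z,f_0-h\rangle+G_{\hat\sigma}(\theta,h)$. We have $\|\hat f\|_{\hat\theta}^2\le|Y|^2\le Cn$ and $\hat\theta\in\Theta_n^*$. So (A.6) applies to both pairs, which proves (A.9). For (A.10), insert $(\theta_*,h_*)$ and use Lemma A.1 and (A.7). ∎

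From now on we also work on the event of this proposition.

### A.3. Contraction rates: proof of Theorem 2.1

The posterior covariance is $\hat\sigma^2$ times the reproducing kernel of $\mathbb H_{\hat\theta}$ equipped with the squared norm $|h|^2+\|h\|_{\hat\theta}^2$. Choose an orthonormal basis $(h_k)$ for this norm, consisting of a basis of $\{h:h^\circ=0\}$ and at most $\dim E_{\hat a}$ further elements.

Each further element satisfies $\|h_k\|_2^2\le C/n$, by (A.5). For $x\in Q$, the sum of $h_k(x)^2$ over the first group is the squared norm of evaluation at $x$ on that subspace, and so is at most $n^{-6}$. Hence

$$\int\|f-\hat f\|_2^2\,\Pi(df\mid X,Y)=\hat\sigma^2\sum_k\|h_k\|_2^2\le CN(\hat a)/n.$$

Together with (A.10), this proves the first assertion.

The estimator $\hat\sigma^2$ is the point of $[\sigma_-^2,\sigma_+^2]$ nearest to $q(\hat\theta)/n$. By (A.6) and (A.10), $|q(\hat\theta)-|Z|^2|\le Cn\varepsilon_n^2$. The second assertion now follows from Lemma F.2(1). ∎

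## Appendix B. Proof of Theorem 2.5

The bound on $\|\hat f\|_{\hat\theta}$ in (A.10) is too weak for this theorem. We improve it by showing that slightly shorter lengthscales reproduce the same fit at little cost.

**Lemma B.1.** *Let $\theta\in\Theta_n^*$ and $h\in\mathbb H_\theta$, with $\|h\|_\theta\le n$ and $\|h\|_2\le C$. Put $a_j'=(1+a_j)L^5$ and $\theta'=(1,a')$. Then there is $h'\in\mathbb H_{\theta'}$ with*

$$\|h-h'\|_\infty\le n^{-2},\qquad\|h'\|_{\theta'}^2\le L^Cv(a).$$

*Proof.* Let $\delta_j=L^{-3}/(1+a_j)$ and $Q^+=\prod_j[-\delta_j,1+\delta_j]$. We first bound $h$ on $Q^+$.

In the notation of Lemma F.1, $\delta_j\le1/(2J_jr_j^2)$. Enlarge each cell $I$ by $\delta_j$ on both sides in direction $j$, obtaining $I^+$. By Chebyshev's growth inequality, a polynomial of degree less than $r$ on an interval of length $l$ is bounded by $e^2$ times its maximum at distance up to $l/r^2$ from the interval. Together with (F.1), this shows that the Taylor polynomial $g_I$ of the cell satisfies $\|g_I\|_{L_2(I^+)}\le L^C\|g_I\|_{L_2(I)}$. As $|h-g_I|\le n^{-2}$ on $I^+$, summing over the cells gives

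$$\|h\|_{L_2(Q^+)}\le L^C.$$

Now put $s_j=(1+a_j)L^4$ and define

$$\varphi(x)=\prod_j\frac{\sin(2a_j'x_j)}{\pi x_j}e^{-s_j^2x_j^2/2},\qquad h'=\varphi*(h1_{Q^+}).$$

The $j$th factor of $\mathcal F\varphi$ is the convolution of the indicator of $[-2a_j',2a_j']$ with the $N(0,s_j^2)$ density. It lies in $[0,1]$. It is at least $1-2e^{-L^2/2}$ for $|\xi_j|\le a_j'$, and at most $e^{-\xi_j^2/(8s_j^2)}$ for $|\xi_j|\ge4a_j'$.

It follows that $|\mathcal F\varphi|^2\exp\{\sum_j\xi_j^2/(4a_j'^2)\}\le e^{4d}$. By (A.2) and Plancherel's theorem,

$$\|h'\|_{\theta'}^2\le C\prod_ja_j'\,\|h\|^2_{L_2(Q^+)}\le L^Cv(a).$$

Since $s_j\delta_j=L$ and $\sup_{\mathbb R^d}|h|\le n^C$, we have $\|h'-\varphi*h\|_\infty\le n^Ce^{-L^2/2}$. Finally, by (A.1),

$$\|\varphi*h-h\|_\infty\le n^C\|1-\mathcal F\varphi\|_{L_2(\nu_a)}\le n^Ce^{-cL^2}.\qquad∎$$

Apply the lemma to $\hat\theta$ and $\hat f$. Then $\theta'\in\Theta_n$ and $|Y-h'|^2\le|Y-\hat f|^2+1$. By (A.3), Lemma A.1(1) and (A.4),

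$$\|\hat f\|_{\hat\theta}^2\le1+\|h'\|_{\theta'}^2+\hat\sigma^2D(\theta')\le L^Cv(\hat a).\tag{B.1}$$

For any $h\in\mathbb H_\theta$, the ratio $\|\partial_jh\|_2^2/\|h\|_\theta^2$ is at most the norm of the integral operator with kernel $\partial_{x_j}\partial_{y_j}k_\theta$. By Schur's test, this norm is at most

$$\sup_{x\in Q}\int_Q|\partial_{x_j}\partial_{y_j}k_\theta(x,y)|\,dy\le Cba_j^2/v(a).$$

Poincaré's inequality and (B.1) therefore give

$$\rho_j(\hat f)\le\|\partial_j\hat f\|_2\le L^C\hat R_j.$$

Since $\rho_j(f_0)\le\rho_j(\hat f)+\|f_0-\hat f\|_2$, the theorem follows from (A.10). ∎

## Appendix C. Proof of Theorem 2.6

Let $a^0$ be $\hat a$ with the coordinates in $T$ set to zero, and let $\theta^0=(\hat b,a^0)$. We first bound the loss of fit in passing from $\hat\theta$ to $\theta^0$, and then the saving in the determinant.

**The fit.** Let a bar denote integration over $x_T$ with respect to its marginal law. Every section of $h=\hat f$ with $x_T$ fixed has $\theta^0$-norm at most $\|h\|_{\hat\theta}$. Hence $\|\bar h\|_{\theta^0}\le\|h\|_{\hat\theta}$.

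Put $e=h^\circ$ and $g=e-\bar e$. Since $E_{\hat a}$ is a tensor product of spaces containing the constants, both $\bar e$ and $g$ lie in $E_{\hat a}$. Using $\bar h$ in the variational formula for $q(\theta^0)$, and $\|h-e\|_\infty\le n^{-2}$, we obtain

$$q(\theta^0)-q(\hat\theta)\le|Y-\bar e|^2-|Y-e|^2+1=2\langle Z,g\rangle+2\langle f_0-\bar e,g\rangle-|g|^2+1.$$

By independence, $g$ is orthogonal in $L_2(P)$ to every function that does not depend on $x_T$. Thus $\langle f_0-\bar e,g\rangle_P=0$ and $\|f_0-\bar e\|_P\le\|f_0-e\|_P\le C\varepsilon_n$. Lemma F.2(2) then gives

$$|\langle f_0-\bar e,g\rangle|\le L^C\varepsilon_nN(\hat a)^{1/2}|g|\le N(\hat a)^{1/2}|g|.$$

Bound $\langle Z,g\rangle$ by Lemma F.2(1) and maximize over $|g|$. This yields

$$q(\theta^0)-q(\hat\theta)\le C(N(\hat a)+\log L).$$

By (A.3) and Lemma A.1(3), it follows that

$$\Lambda(\hat\theta)-\Lambda(\theta^0)\le CN(\hat a)\log L.\tag{C.1}$$

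**The determinant.** By Lemma A.1, the left side of (C.1) is at least $cLN(\hat a)-CLN(a^0)$. Therefore $N(\hat a)\le CN(a^0)$, that is, $\prod_{j\in T}m(\hat a_j)\le C$. By (A.4), $\hat a_j\le n^{-c}$ for $j\in T$, which is the first assertion.

For $0<t\le1$, the two largest eigenvalues of the kernel $e^{-t^2(x-y)^2}$ on $[0,1]$ are at least $c$ and $ct^2$. To see this, use min-max with the functions $(c_0+c_1x)e^{-t^2x^2}$, whose squared reproducing kernel norm is $c_0^2+c_1^2/(2t^2)$.

Fix $j\in T$ with $\hat a_j>0$. The product structure of the eigenvalues and Lemma A.1(1) give

$$\Lambda(\hat\theta)\ge\Lambda(c\hat b,a^0)+\Lambda(c\hat R_j^2,a^0)\ge\Lambda(\theta^0)-CN(a^0)+\Lambda(c\hat R_j^2,a^0).$$

So (C.1) implies $\Lambda(c\hat R_j^2,a^0)\le CN(a^0)\log L$.

We may assume $\delta<\eta$. The last bound contradicts Lemma A.1(2) unless

$$n^{1-\delta}\min(c\hat R_j^2,1)<v(a^0).$$

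By (A.10), $v(a^0)\le Cn\varepsilon_n^2=o(n^{1-\delta})$. Hence $\hat R_j^2\le Cn^\delta\varepsilon_n^2$, which proves the second assertion. ∎

## Appendix D. Proof of Theorem 2.7

Fix $j\in S$, and put

$$W=\max\{C_1\hat a_j\sqrt L,\ \varepsilon_n^{-1/(2\beta_j)}\}$$

for a large constant $C_1$. Represent $\hat f$ as in (A.1), where now $\int|w|^2d\nu_{\hat a}\le n^{\kappa+2}$. Write $\hat f=h_1+h_2$, with $h_1$ the integral over $\{|\xi_j|\le W\}$. The Cauchy–Schwarz inequality and the Gaussian tail bound give $\|h_2\|_\infty\le n^{-2}$.

The function $\mathcal F(\chi h_1)$ is the convolution of $\mathcal F\chi$ with a measure on $\{|\xi_j|\le W\}$ of total variation at most $n^C$. Since $\mathcal F\chi$ decays faster than any power and $W\ge n^c$, the $L_2$-norm of $\mathcal F(\chi h_1)$ over $\{|\xi_j|\ge2W\}$ is at most $n^{-2}$. By (2.1), Plancherel's theorem and (A.10),

$$cW^{-\beta_j}\le C\|f_0-\hat f\|_2+Cn^{-2}\le C\varepsilon_n.$$

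This forces $W=C_1\hat a_j\sqrt L$, and hence

$$m(\hat a_j)\ge\hat a_j\sqrt L\ge c\,\varepsilon_n^{-1/\beta_j},\qquad j\in S.$$

On the other hand, (A.10) gives

$$\prod_{j=1}^dm(\hat a_j)\le Cn\varepsilon_n^2/L=C\prod_{j\in S}\varepsilon_n^{-1/\beta_j}.$$

Since $m\ge1$, the two displays imply $m(\hat a_j)\le C\varepsilon_n^{-1/\beta_j}$ for $j\in S$, and $m(\hat a_j)\le C$ for $j\notin S$. Now apply (A.4). ∎

## Appendix E. Proofs of the negative results

### E.1. Proof of Theorem 2.2

Let $(\tilde\sigma,\tilde\theta)$ be the maximizer of $\ell_n$ subject to $a_j=0$ that is smallest in the lexicographic order, with $b$ compared first. It is a function of $Y$ and the other covariates. These data are independent of the centred variables $V_i=X_{ij}-\mathbb EX_{ij}$.

Put $K=K_{\tilde\theta}$, $\Gamma=I_n+K$, $\alpha=\Gamma^{-1}Y$, and

$$A=\tilde\sigma^{-2}\alpha\alpha^\top-\Gamma^{-1},\qquad B_{il}=A_{il}K_{il}.$$

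The right derivative of $2\ell_n$ with respect to $a_j^2$ at $(\tilde\sigma,\tilde\theta)$ is

$$U=-\sum_{i\ne l}B_{il}(V_i-V_l)^2.$$

Let $\mathcal G$ be the event that $0<\tilde b<n^\kappa$, $\sigma_-<\tilde\sigma<\sigma_+$ and $(\sum_i|\alpha_i|)^2>n\tilde\sigma^2$. It too is independent of the $V_i$.

If $\hat a_j=0$ and $\hat b<n^\kappa$, then $(\tilde\sigma,\tilde\theta)$ is a global maximizer with $\tilde b<n^\kappa$, so $U\le0$. In that case $\alpha$ is the vector of residuals. Lemma A.2, Theorem 2.1, (A.10) and Lemma F.2(1) then show that $\mathcal G$ holds, outside an event of vanishing probability. It thus suffices to prove that, on $\mathcal G$, the conditional probability of $U>0$ is at least $c$.

On $\mathcal G$ the likelihood equations for $b$ and $\sigma$ read $\operatorname{tr}(AK)=\operatorname{tr}(A\Gamma)=0$. Hence $\operatorname{tr}A=0$ and $\sum_{i\ne l}B_{il}=0$, so that

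$$U=2\sum_{i\ne l}B_{il}V_iV_l-2\sum_i\Big(\sum_{l\ne i}B_{il}\Big)(V_i^2-\mathbb EV_i^2).$$

Not all off-diagonal entries of $B$ vanish. Otherwise $A$ would be diagonal, and a vector $s\in\{-1,1\}^n$ of signs of $\alpha$ would give

$$0=\operatorname{tr}A=s^\top As\ge\tilde\sigma^{-2}\Big(\sum_i|\alpha_i|\Big)^2-n>0.$$

Condition on $Y$ and the other covariates. The two sums in $U$ are centred and orthogonal. The $V_i$ are bounded, and the variances of $V_i$ and $V_i^2$ are bounded away from zero. Burkholder's inequality, applied twice to the first sum and once to the second, gives $\mathbb EU^4\le C(\mathbb EU^2)^2$, and we have shown that $\mathbb EU^2>0$. By the Cauchy–Schwarz and Hölder inequalities,

$$\mathbb P(U>0)\ge\frac{(\mathbb E|U|)^2}{4\mathbb EU^2}\ge\frac{(\mathbb EU^2)^2}{4\mathbb EU^4}\ge c.$$

Finally, if $f_0$ is constant, apply (A.9) with $\theta=(1,0)$ and $h=f_0$. This gives $\log(1+n\hat b)\le D(\hat\theta)\le(1+o(1))L$, so $\hat b<n^\kappa$. ∎

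### E.2. Proof of Proposition 2.3

Take $b=n$, $a=(n^{-1/2},0,\dots,0)$ and $h(x)=x_1e^{-x_1^2/n}$. Then $\theta\in\Theta_n^*$, $\|h\|_\theta^2=1/2$, $\|f_0-h\|_\infty\le1/n$ and $N(a)\le C$. Hence $G_{\hat\sigma}(\theta,h)\le CL$. By (A.9) and Lemma A.1, $N(\hat a)\le C$, and the claim follows from (A.4). ∎

### E.3. Proof of Theorem 2.4

Let $n_1=10$ and $n_{k+1}=\lceil\exp\exp n_k\rceil$. Put

$$\phi_k(x)=\cos(2\pi\lceil n_k^{1/2}\rceil x_1),\quad\psi_k(x)=\cos(2\pi\lceil n_k^{1/5}\rceil x_2),\quad\delta_k=n_k^{-3/8},\quad\gamma_k=2^{-k-1},$$

and define

$$f_0=1+\sum_k\delta_k\phi_k,\qquad p=1+\sum_k\gamma_k\phi_k\psi_k.$$

Then $p$ is a density as in the statement, and $f_0\in\mathcal C_{\{1\}}^{1/2}(M)$ for some $M$.

Fix $n=n_k$ with $k$ large, and drop the index $k$. We have

$$f_0=f_<+\delta\phi+O(n^{-2})$$

uniformly, where $f_<$ contains only frequencies up to $\log L$. Also, $\gamma\ge1/\log L$, $\|\phi\|_P^2=\|\psi\|_P^2=1/2$ and $\langle\phi,\psi\rangle_P=\gamma/4$.

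**The second variable is a cheap proxy for $\phi$.** The function $h_0=f_<+\delta\gamma\psi/2$ satisfies

$$n\|f_0-h_0\|_P^2=n^{1/4}(1/2-\gamma^2/8)+o(1).$$

Take $\theta=(1,a)$ with $a=(n^{0.02},n^{0.21})$. Multiply $h_0$ by a fixed smooth compactly supported function equal to one on $Q$, and restrict its Fourier integral to $\{|\xi_j|\le a_j,\ j=1,2\}$. The resulting function $h$ satisfies $\|h-h_0\|_\infty\le n^{-2}$. By (A.2) and Lemma A.1, $\|h\|_\theta^2+D(\theta)\le L^Cn^{0.23}$.

Since $\gamma^2\gg L^{-1/3}$, the bounds (A.7) and (A.9), together with Lemma A.1, give

$$v(\hat a)\le n^{1/4},\qquad\|f_0-\hat f\|_P^2\le\delta^2(1/2-\gamma^2/9).\tag{E.1}$$

**The MMLE must use this proxy.** Suppose that $\hat a_2\le n^{1/7}$. The function $f_<$ is within $n^{-2}$ of a polynomial of degree at most $L$ on $Q$. By Lemma F.1, $\hat f-f_<$ is therefore within $2n^{-2}$ of a piecewise polynomial $g$ of degree at most $CL$, on a grid with $J_1\le2n^{1/4}$ and $J_2\le4n^{1/7}$.

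For a univariate piecewise polynomial $u$ of such degree on $J$ equal cells, integration by parts on each cell and (F.1) give

$$\Big|\int_0^1u(t)\cos(2\pi\omega t)\,dt\Big|\le L^C\frac J\omega\|u\|_2.$$

In the expansion $\phi p=\phi+\sum_l\gamma_l\phi\phi_l\psi_l$, the term $l=k$ has frequency at least $n^{1/5}$ in $x_2$. All other terms have frequencies at least $n^{1/2}/2$ in $x_1$. Hence

$$|\langle\phi,g\rangle_P|\le L^C(n^{1/7-1/5}+n^{-1/4})\|g\|_2\le n^{-c}\|g\|_P.$$

It follows that $\|\delta\phi-g\|_P^2\ge\delta^2(1/2-n^{-2c})$, which contradicts (E.1). So $\hat a_2>n^{1/7}$, and then $\hat a_1\le n^{1/4-1/7}<n^{1/7}$. ∎

## Appendix F. Technical lemmas

Put $C_0=\kappa+30d+4$. Let $J_j\le2n^\kappa$ and $r_j\le2C_0L$ be powers of two. Divide $Q$ into equal cells, with $J_j$ intervals in direction $j$, and consider the space of functions that on each cell are polynomials of degree less than $r_j$ in each $x_j$. Let $\mathcal E$ be the collection of these spaces. It has at most $L^C$ members.

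Expanding in Legendre polynomials shows that, for $g\in E\in\mathcal E$ and every cell $I$,

$$\sup_I|g|\le\Big(\prod_jr_j\Big)\operatorname{vol}(I)^{-1/2}\|g\|_{L_2(I)}.\tag{F.1}$$

The first lemma refines the piecewise polynomial approximation of [21, Lemma 4.5], so that the dimension has the right order for small as well as large $a_j$.

**Lemma F.1.** *For every $a\in[0,n^\kappa]^d$ there is $E_a\in\mathcal E$ with $J_j\le2(1+a_j)$ and $\dim E_a\le CN(a)$, with the following property. For $b\le n^\kappa$ and $h\in\mathbb H_\theta$, let $h^\circ\in E_a$ consist of the Taylor polynomials of $h$ at the centres of the cells. Each of these polynomials differs from $h$ by at most $n^{-3}\|h\|_\theta$ on the concentric cell of twice the side lengths.*

*Proof.* If $a_j=0$, take $J_j=r_j=1$ and ignore this coordinate. Otherwise put $t_j=e\max(1,\sqrt L/a_j)$. Let $J_j$ and $r_j$ be the least powers of two with

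$$J_j\ge\max(1,a_j/\sqrt L),\qquad r_j\ge\max(1,C_0L/\log t_j).$$

Then $J_jr_j\le Cm(a_j)$, which gives the bound on the dimension.

By (A.1) and the formula for Gaussian moments,

$$|\partial^sh|\le\sqrt b\,\|h\|_\theta\prod_j(2a_j)^{s_j}\sqrt{s_j!}.$$

On the doubled cell, the Taylor term with multi-index $s$ is therefore at most $\sqrt b\,\|h\|_\theta\prod_jz_j^{s_j}/\sqrt{s_j!}$, where $z_j=2a_j/J_j$.

We have $t_jz_j\le2e\sqrt L$, and $\sum_{k\ge0}z^k/\sqrt{k!}\le\sqrt2e^{z^2}$ by Cauchy–Schwarz. Hence the terms with $s_j\ge r_j$ sum to at most

$$\sqrt b\,\|h\|_\theta\,t_j^{-r_j}(\sqrt2\,n^{30})^d.$$

Since $t_j^{-r_j}\le n^{-C_0}$, summing over $j$ finishes the proof. ∎

**Lemma F.2.** *With probability tending to one, uniformly in $f_0$ and $p$, the following hold for all $E\in\mathcal E$, with $k=\dim E$.*

1. *We have $\big||Z|^2/n-\sigma_0^2\big|\le\varepsilon_n/2$ and $\sum_i|Z_i|\ge\sigma_0n/2$. For $g\in E+\mathbb Rf_0$,*

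$$|\langle Z,g\rangle|\le C(k+\log L)^{1/2}|g|.$$

2. *If $k\le n^{1-\eta/2}$, then for $g\in E$ and $g'\in E+\mathbb Rf_0$,*

$$|n^{-1}\langle g,g'\rangle-\langle g,g'\rangle_P|\le L^C\sqrt{k/n}\,\|g\|_P\|g'\|_P.$$

3. *If $k\le n^{1-\eta/2}$, then for $g\in E$,*

$$\big||f_0-g|^2-n\|f_0-g\|_P^2\big|\le L^{-1}n\|f_0-g\|_P^2+L^C.$$

*Proof.* (1) The first two bounds follow from Chebyshev's inequality. Given $X$, the squared length of the projection of $Z/\sigma_0$ onto $E+\mathbb Rf_0$ is chi-square with at most $k+1$ degrees of freedom. Apply its exponential tail bound and a union bound over $\mathcal E$.

(2) Let $\Phi$ be the vector of an $L_2(P)$-orthonormal basis of $E$. By (F.1), its squared Euclidean length is everywhere at most $R=L^Ck$.

We use the matrix Bernstein inequality [20, Theorem 1.4]. It states that independent centred symmetric $k\times k$ matrices with $\|A_i\|\le R$ and $\|\sum_i\mathbb EA_i^2\|\le s^2$ satisfy

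$$\mathbb P\Big(\Big\|\sum_iA_i\Big\|\ge t\Big)\le2k\exp\Big\{-\frac{t^2}{2s^2+2Rt/3}\Big\}.$$

Take $A_i=\Phi(X_i)\Phi(X_i)^\top-I_k$, $s^2=nR$ and $t=L\sqrt{nR}$. A union bound over $\mathcal E$ proves the claim for $g'\in E$.

Let $f^\perp$ be the component of $f_0$ orthogonal to $E$ in $L_2(P)$. The vector $n^{-1}\sum_if^\perp(X_i)\Phi(X_i)$ is centred, and its expected squared length is at most $R\|f^\perp\|_P^2/n$. Markov's inequality and a union bound prove the claim for $g'=f^\perp$. The general case follows by orthogonal decomposition.

(3) The projection onto $E$ acts cell by cell, so (F.1) gives $\|f^\perp\|_\infty\le L^C$. By Chebyshev's inequality and a union bound,

$$\big||f^\perp|^2-n\|f^\perp\|_P^2\big|\le L^C\sqrt n\,\|f^\perp\|_P\le(2L)^{-1}n\|f^\perp\|_P^2+L^{C'}.$$

Write $f_0-g$ as $f^\perp$ plus an element of $E$, and use (2) for the other terms. ∎

**Lemma F.3.** *There are $\theta_*=(1,a_*)\in\Theta_n^*$ and $h_*\in\mathbb H_{\theta_*}$ such that*

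$$n\|f_0-h_*\|_\infty^2+\|h_*\|_{\theta_*}^2+LN(a_*)\le Cn\varepsilon_n^2.$$

*Proof.* We follow the convolution method of [21, Lemma 4.3]. Take an even Schwartz function $\psi$ on $\mathbb R$ with $0\le\mathcal F\psi\le1$, such that $\mathcal F\psi$ equals one near zero and is supported in $[-1,1]$. For $W=(W_j)_{j\in S}$, let $F_W$ be the convolution of $F$ with $\prod_jW_j\psi(W_jx_j)$.

The Taylor remainder of $F$ for a step $t$ in direction $j$ is at most $C|t|^{\beta_j}$, and it is supported on a set of bounded measure. All moments of $\psi$ of positive order vanish. Smoothing one coordinate at a time therefore gives

$$\sup_{\mathbb R^S}|F-F_W|+\|F-F_W\|_{L_2(\mathbb R^S)}\le C\sum_{j\in S}W_j^{-\beta_j}.\tag{F.2}$$

Take $W_j=\varepsilon_n^{-1/\beta_j}$ and $h_*=F_W$. Put $a_{*j}=W_j/\sqrt{\eta L/d}$ for $j\in S$, and $a_{*j}=0$ otherwise. Then

$$\|f_0-h_*\|_\infty\le C\varepsilon_n,\qquad N(a_*)\le C\prod_{j\in S}W_j=Cn\varepsilon_n^2/L.$$

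In particular, $\theta_*\in\Theta_n^*$.

The exponential weight in (A.2) is bounded on the box $\{|\xi_j|\le a_{*j},\ j\in S\}$, and it is at most $n^{\eta/4}$ on the support of $\mathcal Fh_*$. By (F.2), with $a_*$ in place of $W$, the integral of $|\mathcal FF|^2$ outside the box is at most $L^C\varepsilon_n^2=o(n^{-\eta})$. Hence

$$\|h_*\|_{\theta_*}^2\le C\prod_{j\in S}a_{*j}\le Cn\varepsilon_n^2.\qquad∎$$
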